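\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ga}{\gamma}
\newcommand{\h}{\hbar}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\intR}{\int_{-\infty}^{\infty}}

\begin{document}

\centerline{\LARGE Deformed Abelian Integrals in Quantum Toda Chain}
\medskip
\centerline{\LARGE and the Leibniz Rule}
\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We give a short proof of Smirnov's three identities for the deformed Abelian
integrals of the quantum Toda chain. After one summation by parts, the deformed
Riemann bilinear relation becomes the Leibniz rule for a product of two
Christoffel--Darboux kernels. The same rule gives the vanishing of exact forms.
No singular integrals or residues occur.

\section{Introduction}

Separation of variables \cite{skl} expresses the eigenfunctions of the periodic
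quantum Toda chain through solutions of Baxter's equation. Smirnov \cite{toda}
wrote matrix elements in terms of one-dimensional integrals of products of two
such solutions. He found that these integrals behave like periods of a
hyperelliptic curve, as do the integrals for sine-Gordon form factors
\cite{abel}. The main result of \cite{toda} consists of three identities: the
vanishing of deformed exact forms, a deformed Riemann bilinear relation, and a
linear relation responsible for orthogonality. The last one is proved there,
and the calculations for the other two are omitted.

Proofs appeared later for related models. The paper \cite{bax} treats a pair of
dual Baxter equations and a single eigenstate. It writes exact forms as total
differences, and derives a full symplectic bilinear relation from a long
analysis of Cauchy transforms and their asymptotics.

The closest work is that of Jimbo, Miwa and Smirnov \cite[Section 5]{jms} on the
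XXZ chain. They establish a formula of summation by parts and deduce the
vanishing of exact forms by further use of Baxter's equation and shifts of
contours. For the bilinear relation they outline a similar calculation, carried
out in each of the two variables separately. The Cauchy kernel then has a
singularity which must be followed as the contours move. In the Toda chain both
contours are the real axis, so this singularity lies on the domain of
integration.

Here we keep the summation by parts, which is the Toda version of
\cite[Lemma 5.1]{jms} and is proved below in two lines. Everything after it is
replaced by the Leibniz rule for a difference operator. In the bilinear relation
we apply this rule to the \emph{simultaneous} shift of both variables. The
classical Christoffel--Darboux formula \cite[\S3.2]{sz} then shows that the
integrand is a total difference along each line $x-y=\mathrm{const}$. Since
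$x-y$ is never shifted, the Cauchy kernel is just a constant factor. The whole
proof is contained in Section 3.

\section{Quantum Toda chain}

Let $n\ge2$ be the number of particles and let $\h>0$. We write
$$
F^{\pm}(\ga)=F(\ga\pm i\h),\qquad \Delta F=F^+-F^- .
$$
A prime always labels the second of two states and never means a derivative.
Two eigenstates with zero total momentum are described by polynomials $t,t'$ of
the form $\ga^n+O(\ga^{n-2})$ and by entire functions $Q,Q'$ satisfying
Baxter's equations
\begin{equation}\label{tq}
tQ=Q^++Q^-,\qquad t'Q'=Q'^{+}+Q'^{-}.
\end{equation}
In the normalization of \cite{toda}, $Q(\ga)$ oscillates as $\ga\to+\infty$ and
is $e^{\pi n\ga/\h}$ times an oscillating function as $\ga\to-\infty$. Up to
powers of $\ga$, the same behaviour is taken there to hold along horizontal
lines. We need only a weak form of these asymptotics:
\begin{equation}\label{gr}
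e^{-c\ga}Q(\ga),\ e^{-c\ga}Q'(\ga)\ \text{ are bounded in every strip }
|\mathrm{Im}\,\ga|\le r,\ \text{ for all }\ 0<c<\pi n/\h .
\end{equation}
For the explicit solutions and their asymptotics see \cite{gp} and
\cite[Section 7]{kl}. The Appendix shows that for functions of finite order
(\ref{gr}) already follows from the behaviour on the real axis.

For an integer $k$ with $1\le k\le n-1$ put
$$
w_k(\ga)=e^{-2\pi k\ga/\h},\qquad \av{F}_k=\intR F(\ga)\,w_k(\ga)\,d\ga .
$$
The deformed Abelian integrals are the numbers $\av{fQQ'}_k$, where $f$ is a
polynomial.

The operator $\Delta$ lowers the degree of a non-constant polynomial by exactly
one. Hence every polynomial $f$ has a unique polynomial preimage $\Delta^{-1}f$
vanishing at $0$. For two polynomials $f,g$ we abbreviate
$$
\Phi(f,g)=t\,\Delta^{-1}f-t'\,(\Delta^{-1}f)^-
+t'\,\Delta^{-1}g-t\,(\Delta^{-1}g)^- .
$$
The deformed exact form attached to a polynomial $L$ is
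$$
D(L)=\Phi(Lt,Lt')-L\,t\,t'+\Delta L .
$$

\noindent{\bf Proposition 1.} {\it For every polynomial $L$ and
$1\le k\le n-1$ one has $\av{D(L)\,QQ'}_k=0$.}
\medskip

For the bilinear relation introduce the symmetric polynomials
$$
U(x,y)=\frac{t(x)-t(y)}{x-y},\qquad U'(x,y)=\frac{t'(x)-t'(y)}{x-y},
$$
and set $C(x,y)=R(x,y)-R(y,x)$, where
$$
R(x,y)=\Phi\bigl(U(\cdot,y),U'(\cdot,y)\bigr)(x)
-\tfrac12(x-y)\,U(x,y)\,U'(x,y).
$$

\noindent{\bf Proposition 2.} {\it For $1\le k,l\le n-1$ one has}
\begin{equation}\label{bil}
\intR\intR C(x,y)\,Q(x)Q'(x)\,Q(y)Q'(y)\,w_k(x)w_l(y)\,dx\,dy=0 .
\end{equation}

\noindent{\bf Proposition 3.} {\it For $1\le k\le n-1$ one has
$\av{(t-t')\,QQ'}_k=0$.}
\medskip

These are Propositions $1''$, $2''$, $3''$ of \cite{toda}, and $D(L)$, $C$ are
exactly the polynomials $D(L)_{t,t'}$, $C_{t,t'}$ defined there. The last two
propositions are printed in \cite{toda} with strict inequalities on the indices.
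We include the end points.

\section{Proof of the identities}

Call an entire function \emph{decaying} if in every horizontal strip it is
$O(e^{-\varepsilon|\mathrm{Re}\,\ga|})$ for some $\varepsilon>0$. This class is
closed under sums, products, shifts and multiplication by polynomials. For
decaying $H$, Cauchy's theorem gives
\begin{equation}\label{shift}
\intR H^{\pm}(\ga)\,d\ga=\intR H(\ga)\,d\ga .
\end{equation}
For any $\alpha,\beta\in\mathbb C$ the function
$Q(\ga+\alpha)Q'(\ga+\beta)w_k(\ga)$ is decaying: apply (\ref{gr}) with $c$
slightly below and slightly above $\pi k/\h$. Thus all the integrals below
converge absolutely. Since $w_k^\pm=w_k$, any term inside
$\av{\cdots}=\av{\cdots}_k$ may be shifted by $\pm i\h$.

\medskip
\noindent{\bf Summation by parts and Proposition 3.}
For a polynomial $A$, equations (\ref{tq}) and a shift of each term in the first
line give
\begin{align*}
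\av{tA\,QQ'}&=\av{A\,Q^+Q'+A\,Q^-Q'}=\av{A^-QQ'^{-}+A^+QQ'^{+}},\\
\av{t'A^-QQ'}&=\av{A^-QQ'^{-}+A^-QQ'^{+}} .
\end{align*}
Subtracting, we get
$$
\av{(tA-t'A^-)\,QQ'}=\av{(\Delta A)\,QQ'^{+}} .
$$
The case $A=1$ is Proposition 3. Now take $A=\Delta^{-1}f$, and add the same
formula with the two states exchanged and $A=\Delta^{-1}g$. The result is
\begin{equation}\label{parts}
\av{\Phi(f,g)\,QQ'}=\av{f\,QQ'^{+}+g\,Q^+Q'} .
\end{equation}

The other two propositions follow from (\ref{parts}) and the Leibniz rule for
differences:
\begin{equation}\label{leib}
u=a-b,\quad u'=a'-b'\qquad\Longrightarrow\qquad ua'+au'-uu'=aa'-bb' .
\end{equation}
This is the equality $(a-u)(a'-u')=bb'$ multiplied out.

\medskip
\noindent{\bf Proof of Proposition 1.}
By (\ref{tq}) we may take $u=tQ$, $a=Q^+$, $b=-Q^-$ in (\ref{leib}), and
likewise for the primed letters. Using (\ref{parts}) and then (\ref{leib}),
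\begin{align*}
\av{D(L)\,QQ'}&=\av{L\,(ua'+au'-uu')+(\Delta L)\,QQ'}\\
&=\av{L\,Q^+Q'^{+}-L\,Q^-Q'^{-}+(L^+-L^-)\,QQ'} .
\end{align*}
After a shift the first two terms become $(L^--L^+)\,QQ'$, so the sum is zero.
\hfill$\square$

\medskip
\noindent{\bf Proof of Proposition 2.}
For $x\ne y$ define the Christoffel--Darboux kernel and its simultaneous shift,
$$
K(x,y)=\frac{Q^+(x)Q(y)-Q(x)Q^+(y)}{x-y},\qquad K^-(x,y)=K(x-i\h,\,y-i\h).
$$
The numerator of $K-K^-$ is $(Q^++Q^-)(x)\,Q(y)-Q(x)\,(Q^++Q^-)(y)$. So by
(\ref{tq})
\begin{equation}\label{cd}
u:=U(x,y)\,Q(x)Q(y)=K-K^- .
\end{equation}
In the same way we define $K'$ and $u'=K'-K'^{-}$ from $Q'$ and $t'$.

In (\ref{bil}) apply (\ref{parts}) in the variable $x$ to the $\Phi$-term of
$R(x,y)$, and in the variable $y$ to the $\Phi$-term of $R(y,x)$. Since $U$ and
$U'$ are symmetric, the left side of (\ref{bil}) becomes
$\iint J\,w_k(x)w_l(y)\,dx\,dy$, where
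$$
J=u\,\bigl[Q'^{+}(x)Q'(y)-Q'(x)Q'^{+}(y)\bigr]
+\bigl[Q^+(x)Q(y)-Q(x)Q^+(y)\bigr]\,u'-(x-y)\,uu' .
$$
The square brackets equal $(x-y)K'$ and $(x-y)K$. Hence (\ref{cd}) and
(\ref{leib}) give
\begin{equation}\label{key}
J=(x-y)\,(uK'+Ku'-uu')=(x-y)\,\bigl(KK'-K^-K'^{-}\bigr).
\end{equation}
Fix a real $s\neq0$ and restrict to the line $x=y+s$. By (\ref{key}), the
integrand $J\,w_k(x)w_l(y)$ on this line is $H(y)-H^-(y)$, where
$$
H(y)=s\,K(y+s,y)\,K'(y+s,y)\,w_k(y+s)\,w_l(y).
$$
The function $H$ is the constant $1/s$ times a sum of four products of decaying
functions. By (\ref{shift}) the integral over the line vanishes. The first
expression for $J$ shows that the double integral converges absolutely, so
integration over $s$ gives (\ref{bil}).
\hfill$\square$

\section{Matrix elements}

For completeness we derive the consequence drawn in \cite{toda}, that finitely
many integrals suffice. Put $S=t-t'$, $A=\Delta^{-1}(Lt)$, $B=\Delta^{-1}(Lt')$
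and $\delta^2A=A^+-2A+A^-$. From $2(A-A^-)=Lt-\delta^2A$ and its analogue for
$B$ we obtain
$$
D(L)=-\tfrac12\bigl(t\,\delta^2A+t'\,\delta^2B\bigr)
+\tfrac12LS^2+S\,(A-B)^-+\Delta L .
$$
Let $L=\ga^m$ with $m\ge0$. Both $\delta^2A$ and $\delta^2B$ have leading term
$\frac{i\h}{2}(n+m)\ga^{n+m-1}$. Since $\deg S\le n-2$, the last three terms
have degree at most $2n+m-3$. Therefore
$$
D(\ga^m)=-\tfrac{i\h}{2}(n+m)\,\ga^{2n+m-1}+\text{lower terms}.
$$
By Proposition 1, every polynomial $f$ in $\av{fQQ'}_k$ can thus be replaced by
a polynomial of degree at most $2n-2$, the same for all $k$.

The matrix element of a symmetric polynomial $F$ in the separated variables is
\cite{skl,toda}
$$
\int_{\mathbb R^{n-1}}F(\ga_1,\dots,\ga_{n-1})\prod_{i<j}(\ga_i-\ga_j)
\prod_{j=1}^{n-1}Q(\ga_j)Q'(\ga_j)\,w_{n-j}(\ga_j)\,d\ga_j .
$$
The antisymmetric polynomial $F\prod_{i<j}(\ga_i-\ga_j)$ is a linear combination
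of determinants $\det(\ga_j^{m_i})$. So the matrix element is a linear
combination of the determinants $\det\bigl(\av{\ga^{m_i}QQ'}_{n-j}\bigr)$, and
by the above we may assume $0\le m_i\le 2n-2$.

\section{Conclusions}

The two main identities of \cite{toda} come from the single rule (\ref{leib}).
Applied to Baxter's equation, it gives the exact forms. Applied to the
Christoffel--Darboux formula, it gives the bilinear relation, with the explicit
primitive (\ref{key}). In particular, the terms $-L\,t\,t'$ in $D(L)$ and
$-(x-y)UU'$ in $C$ are both the correction $-uu'$ which distinguishes the
discrete Leibniz rule from the ordinary one.

In \cite{toda} the passage from the operators of Section 4 to arbitrary
observables rests on a separate conjecture about the algebra of observables
(Conjecture 2 there). The three identities do not depend on it, and we have not
addressed it.

\section*{Appendix. Behaviour of $Q$ off the real axis}

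This appendix is not used in Section 3. It only shows how little (\ref{gr})
asks for. Some restriction off the real axis has to be part of the definition
of $Q$: multiplication by $1+\exp(-\cosh(2\pi\ga/\h))$ preserves Baxter's
equation, the real zeros and the asymptotics on the real axis, but destroys the
asymptotics on other horizontal lines. A very weak restriction is enough.

\medskip
\noindent{\bf Proposition 4.} {\it Let $Q$ be an entire solution of
$tQ=Q^++Q^-$ such that $e^{-c\ga}Q(\ga)$ is bounded on the real axis for all
$0<c<\pi n/\h$. Suppose that $Q(\ga)=O(\exp|\ga|^m)$ in the strip
$|\mathrm{Im}\,\ga|\le\h$ for some $m>0$. Then $Q$ satisfies (\ref{gr}).}
\medskip

\noindent{\it Proof.} The function $f=e^{-c\ga}Q$ decreases exponentially on the
real axis and satisfies $tf=e^{ic\h}f^++e^{-ic\h}f^-$. For real $p$, multiply
this equation by $\varphi=\exp(ip\ga-\varepsilon\ga^{2M})$, with an integer
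$M>m$, and integrate over the real axis. The growth assumption allows us to move
the shifts from $f$ to $\varphi$. Since $\mathrm{Re}\,(\ga\pm i\h)^{2M}$ is
bounded below for real $\ga$, dominated convergence as $\varepsilon\downarrow0$
gives
$$
t\Bigl(-i\frac{d}{dp}\Bigr)\hat f(p)=2\cosh\bigl(\h(p+ic)\bigr)\,\hat f(p),
\qquad \hat f(p)=\intR f(\ga)\,e^{ip\ga}\,d\ga .
$$
The function $\hat f$ and each of its derivatives are bounded. If they are all
$O(e^{-\rho|p|})$, then dividing the equation by the hyperbolic cosine for
$|p|\ge1$ and differentiating shows that they are all $O(e^{-(\rho+\h)|p|})$.
Hence $\hat f$ decreases faster than any exponential. The Fourier inversion
formula then extends to complex $\ga$ and bounds $f$ in every horizontal strip.
\hfill$\square$

\end{document}
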